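\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\Sl}{\mathfrak{sl}}\newcommand{\Gl}{\mathfrak{gl}}\newcommand{\So}{\mathfrak{so}}
\newcommand{\Su}{\mathfrak{su}}\newcommand{\Sp}{\mathfrak{sp}}\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\heis}{\mathfrak{heis}}\newcommand{\hol}{\mathfrak{hol}}\newcommand{\aut}{\mathfrak{aut}}
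\newcommand{\im}{\operatorname{Im}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}}

\title{Homogeneous strictly pseudoconvex hypersurfaces in $\C^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kossovskiy and Loboda proved that simply homogeneous strictly pseudoconvex hypersurfaces in $\C^3$ are tubes over affinely homogeneous surfaces. We prove the corresponding statement in $\C^4$. More generally, we show that every locally homogeneous strictly pseudoconvex hypersurface in $\C^4$ is either a tube over an affinely homogeneous base or a member of one of ten families.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Homogeneous CR-manifolds}
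Let $M\subset\C^N$ be a real-analytic hypersurface, and let $\hol(M,p)$ be the algebra of germs at $p$ of holomorphic vector fields with real part tangent to $M$. The hypersurface is \emph{locally homogeneous} if these fields span $T_pM$. It is \emph{simply homogeneous} if, moreover, the isotropy algebra $\aut(M,p)$, formed by the fields vanishing at $p$, is zero.

The homogeneous hypersurfaces in $\C^2$ were found by E.~Cartan \cite{Ca}. In $\C^3$, the strictly pseudoconvex ones with non-trivial isotropy were determined by Loboda (see \cite{L1,L2}) and Doubrov--Medvedev--The \cite{DMT1}. Kossovskiy and Loboda \cite{KL} completed the strictly pseudoconvex case by showing that the simply homogeneous ones are tubes over affinely homogeneous surfaces. The Levi-indefinite case was then finished by Loboda \cite{L2} and Doubrov--Merker--The \cite{DMT2}, and it contains a simply homogeneous hypersurface which is not a tube.

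In $\C^4$, as far as we know, only partial results are available. Loboda \cite{L3} found the two non-spherical strictly pseudoconvex homogeneous hypersurfaces with isotropy of submaximal dimension. Orbits of particular classes of $7$-dimensional Lie algebras are described in \cite{L3,LAK,At,L4,AL}. The method of \cite{KL} examines the Lie algebras one by one, and in dimension $7$ there are more than a thousand types \cite{L4}. Here we treat all transitive algebras, with arbitrary isotropy, without using such a list.

\subsection{Main results}
By an \emph{affine tube} we mean a hypersurface $\{\im z\in B\}$, where $B\subset\R^4$ is a locally affinely homogeneous hypersurface with definite second fundamental form. Affine tubes are locally homogeneous and strictly pseudoconvex.

\begin{theorem}\label{T1}
Every simply homogeneous strictly pseudoconvex hypersurface in $\C^4$ is locally biholomorphic to an affine tube. The base of this tube is unique up to local affine equivalence.
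\end{theorem}

Without the assumption on the isotropy we have the following. In 2)--4), $z,w\in\C^2$ and $z\cdot w=z_1w_1+z_2w_2$.

\begin{theorem}\label{T2}
Every locally homogeneous strictly pseudoconvex hypersurface in $\C^4$ is locally biholomorphic to an affine tube or to one of the following.

\smallskip\noindent{\bf 1)} The hypersurface $\sum\epsilon_j|z_j|^2=a$ in the quadric $\{\sum\epsilon_jz_j^2=1\}\subset\C^5$, where $a\ne0,\pm1$, $\epsilon_1=\epsilon_2=\epsilon_3=1$, $\epsilon_4=\operatorname{sign}(a+1)$, $\epsilon_5=\operatorname{sign}(a-1)$.

\smallskip\noindent{\bf 2)} $|1+z\cdot w|^2=a(1+|z|^2)(1+|w|^2)$, \ $0<a<1$.

\smallskip\noindent{\bf 3)} $|1-z\cdot w|^2=a(1-|z|^2)(1-|w|^2)$, \ $a>1$, \ $|z|,|w|<1$.

\smallskip\noindent{\bf 4)} $|1-z\cdot\bar w|^2=a(1-|z|^2)(1-|w|^2)$, \ $a>1$, \ $|z|,|w|<1$.

\smallskip\noindent{\bf 5)} $\im z_4=(|z_1|^2+a\re z_1^2)/\im z_2+|z_3|^2$, \ $0<a<1$, \ $z_1\neq0$, \ $\im z_2>0$.

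\smallskip\noindent{\bf 6)} $\im z_4=\ln(1+|z_1|^2)+\psi(z_2,z_3)$, where $\psi$ is a potential of a locally homogeneous K\"ahler surface.

\smallskip\noindent{\bf 7)} $\im z_4=\ln(1+|z_1|^2+|z_2|^2)+\psi(z_3)$, where $\psi$ is a potential of a metric of constant curvature.

\smallskip\noindent{\bf 8)} $\im z_4=\ln\bigl(1+2(|z_1|^2+|z_2|^2+|z_3|^2)+|z_1^2+z_2^2+z_3^2|^2\bigr)$.

\smallskip\noindent{\bf 9)} $\im z_4=\ln(1+|z_1|^2+|z_2|^2)+a\ln(1+|z_3|^2+|z_2-z_1z_3|^2)$, \ $0<a\le1$.

\smallskip\noindent{\bf 10)} $\im z_4=-\ln(1-|z_1|^2-|z_2|^2)+a\ln(1+|z_3|^2-|z_2-z_1z_3|^2)$, \ $0<a<1$.

\smallskip\noindent
Here {\rm 6)--10)} are considered near the origin. All of {\rm 1)--10)} are locally homogeneous, strictly pseudoconvex, and have non-trivial isotropy. None of {\rm 1)--5)} is locally equivalent to an affine tube.
\end{theorem}

Thus the problem in $\C^4$ is reduced to affine geometry in $\R^4$ and, for family 6), to K\"ahler surfaces. We do not list the affinely homogeneous bases, nor do we determine all coincidences within the list.

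The new assertion is the completeness of the list; we make no claim for the individual examples. Family 1) with $a>1$ and family 2) go back to Morimoto--Nagano \cite{MN} (see also \cite{AS}). Families 6)--10) lie over homogeneous K\"ahler manifolds, whose structure is known \cite{Bo,DN}. Algebras with an $\Sl(2,\R)$ summand, such as the one acting on 5), are studied in \cite{At}.

We borrow several ideas. An abelian ideal is straightened as in \cite{KL}, and CR structures are encoded by complex subalgebras as in \cite{FK,DMT2}. Reduction along abelian and Heisenberg ideals is modelled on the theory of homogeneous K\"ahler manifolds of Gindikin, Pyatetskii-Shapiro and Vinberg (see \cite{DN}). The positivity of the form $K$ below is a case of Kiselman's minimum principle \cite{Ki}.

\section{Principal approach}

Let $M\subset\C^4$ be locally homogeneous and strictly pseudoconvex. A spherical $M$ is the tube over a paraboloid, so \emph{we assume that $M$ is not spherical}. Then the Chern--Moser tensor has no zeros, and it has unit length for exactly one positive contact form $\theta$ \cite{We}. All symmetries preserve $\theta$ and its Webster metric.

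Let $\fg\subset\hol(M,p)$ be a transitive subalgebra, with nilradical $\fn$ and isotropy algebra $\fk$. We use the bracket of the transformation group, that is, minus the commutator of vector fields. Killing fields are determined by their $1$-jets. Hence $\fk$ acts faithfully on the complex tangent space, and acts on $\fg$ by operators which are skew for some scalar product. In particular, the Killing form is negative on $\fk$, and
\begin{equation}\label{ell}
\text{no non-zero $X\in\fk$ has $\ad X$ with real spectrum.}
\end{equation}
So $\fk\cap\fn=0$, and a solvable $\fg$ has a $7$-dimensional transitive ideal containing $\fn$.

Evaluation at $p$ makes $\theta$ a linear form on $\fg$. The kernel of $\theta([\cdot,\cdot])$ is $\fg_\theta=\fk\oplus\R T$, where $T(p)$ is the Reeb vector. Thus $V=(\fg/\fg_\theta)^\C$ is a symplectic space of dimension $6$. Let $\fq\subset\fg^\C$ be the subalgebra of elements vanishing at $p$ as holomorphic fields. Then $\fq\cap\bar\fq=\fk^\C$, $\fq+\bar\fq=\ker\theta$, and
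\begin{equation}\label{levi}
i\theta([X,\bar X])\ \text{ is definite on }\ \fq/\fk^\C .
\end{equation}
The image $L\subset V$ of $\fq$ is Lagrangian and determines $\fq$. Locally, $M$ is the orbit of $\fg$ through the base point of $G^\C/Q$. So if $\fq$ is conjugate to a stabilizer in some homogeneous space of $G^\C$, then $M$ is an orbit of $\fg$ in that space.

An ideal contained in $\ker\theta$ lies in $\fk$, and so is zero. Therefore
\begin{equation}\label{id}
\theta|_{\fb}\neq0\quad\text{and}\quad \fg^\C=\fq+\bar\fq+\fb^\C\quad\text{for every ideal }\fb\ne0 .
\end{equation}
We call $M$ \emph{Sasakian} if $\ad T$ preserves $L$. This means that the Reeb field is a symmetry. It then commutes with $\fg$, and $M$ is given by $\im z_4=\varphi(z_1,z_2,z_3)$, where $\varphi$ is a potential of an invariant K\"ahler metric on the local quotient $N=G/G_\theta$.

\subsection{Abelian ideals}
Let $\fa$ be an abelian ideal of dimension $m\geq1$, with centralizer $\fc$. By \eqref{ell} and \eqref{levi}, $\fq\cap\fa^\C=0$. So there are coordinates $(z,w)\in\C^m\times W$, with $W\subset\C^{4-m}$, in which $\fa$ consists of the real translations of $z$. Every $X\in\fg$ has the form
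\[
X=(A_Xz+b_X(w))\,\partial_z+\hat X,
\]
where $A_X=\ad X|_\fa$ is real and $\hat X$ is a holomorphic field on $W$. Put $\rho(X)=A_X$.

By \eqref{id}, the fibres $w=\mathrm{const}$ are transversal to $M$. Hence $\fg$ is transitive on $W$, and $M=\{\im z\in B_w\}$ with strictly convex hypersurfaces $B_w\subset\fa$. Let $\ff$ be the stabilizer of the base point $w_0\in W$, and put $\fl=\rho(\ff)$. The algebra $\ff$ acts transitively on $B_{w_0}$ by affine fields. In particular, \emph{if $m=4$ then $M$ is an affine tube}.

Let $h(\xi,w)$ be the support function of $B_w$. It is homogeneous of degree $1$ in $\xi\in\fa^*$, and is defined near the outer conormal $\xi_0$ at $p$. Put
\[
S=\Hess_\xi h,\qquad K=-(h_{w_j\bar w_k}),\qquad \partial_Ah=d_\xi h(A^{T}\xi).
\]
Letting $\hat X$ act as a real vector field, we can write the tangency of $X$ as
\begin{equation}\label{tan}
\hat Xh=\partial_{A_X}h+\la\xi,\im b_X(w)\ra .
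\end{equation}
We will also use the identity $\partial_A^2h=S(A^T\xi,A^T\xi)+\partial_{A^2}h$.

\begin{proposition}\label{supp}
{\rm(i)} $S\ge0$ with kernel $\R\xi$, and $K>0$. Both are invariant under the action of $\fg$ on $\fa^*\times W$, and $\Hess_\xi K=-(S_{w_j\bar w_k})$.

{\rm(ii)} $\fl$ is transitive on the rays near $\R_+\xi_0$. Its stabilizer is $\rho(\fk)$, which fixes $\xi_0$. So $\fl$ contains no non-zero scalar. Moreover, $\fc\cap\ff=\fa+(\fc\cap\fk)$ and $\fn\cap\fc\cap\ff=\fa$.

{\rm(iii)} A holomorphic field on $W$ which, acting trivially on $\xi$, preserves $S$ and $K$ lifts to a symmetry of $M$ commuting with $\fa$.
\end{proposition}

\begin{proof}
Write $M$ as $y_m=\varphi(y',w)$, where $y=\im z$ and $\varphi$ is strictly plurisubharmonic. For $\xi=(t,-1)$ we have $-h=\min_{y'}(\varphi-t\cdot y')$. So $K=\varphi_{w\bar w}-\varphi_{wy'}\varphi_{y'y'}^{-1}\varphi_{y'\bar w}$. This is a Schur complement in the complex Hessian of $\varphi$, hence positive. The rest of (i) follows from convexity and \eqref{tan}. Part (ii) holds because the Gauss map of $B_{w_0}$ is an equivariant local diffeomorphism. If $\hat X$ is as in (iii), then $\hat Xh$ is linear in $\xi$ and pluriharmonic in $w$. So \eqref{tan} can be solved with $A_X=0$.
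\end{proof}

\begin{proposition}\label{flat}
Let $m\le 3$, and let $\fb$ be an ideal with $\fa\subset\fb\subset\fc$, $[\fb,\fb]\subset\fa$ and $\dim\fb/\fa=2(4-m)$. Then $\aut(M,p)\ne0$. If $m=2$ or $3$, then $M$ is an affine tube.
\end{proposition}

\begin{proof}
By Proposition \ref{supp}(ii), the abelian algebra $\fb/\fa$ is simply transitive on $W$. In suitable coordinates it consists of the translations, and $w_0=0$. So $S$ and $K$ do not depend on $w$, and $K$ is linear in $\xi$ by Proposition \ref{supp}(i). Write $K=\la\xi,F\ra$ with an $\fa$-valued Hermitian form $F$. Then $h(\xi,w)-h(\xi,0)+\la\xi,F(w,w)\ra$ is linear in $\xi$ and pluriharmonic in $w$. After a change $z\mapsto z+f(w)$ we get $M=\{\im z+F(w,w)\in B_0\}$. This admits the rotations $w\mapsto e^{it}w$.

For $m=2,3$ we can diagonalize $F=\sum v_j|w_j|^2$, because $K>0$. The polynomial $\det K=\prod\la\xi,v_j\ra$ is a relative invariant of $\fl$, so each $v_j$ is an eigenvector of $\fl$. Another change of $z$ turns $M$ into the tube over $\{(y,t):y+2\sum v_jt_j^2\in B_0\}$. Translations of $t$ lift to affine symmetries of this base. The affine fields given by $\ff$ extend to it by scaling the $t_j$. So the base is affinely homogeneous.
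\end{proof}

\subsection{Heisenberg ideals}
Let $\fb$ be an ideal which is a Heisenberg algebra with centre $\R Z$. Put $U=\fb\cap\ker\theta$ and $P=\fq\cap\fb^\C$. The form $\theta([\cdot,\cdot])$ is non-degenerate on $U$. The orthogonal complement $\fg_1$ of $U$ is the normalizer of $U$. So $\fg=\fg_1\oplus U$, and $\fg_1$ acts on $U$ by conformally symplectic maps. Put $\fq_1=\fq\cap\fg_1^\C$.

\begin{proposition}\label{heis}
Suppose that $P\oplus\bar P=U^\C$.

{\rm(i)} $\fq=\fq_1\oplus P$, and $(\fg_1,\fq_1)$ defines a strictly pseudoconvex hypersurface $\im z=\varphi(w)$ with $Z=\partial_z$.

{\rm(ii)} If $P$ is $\fg_1$-invariant, then $M$ is $\im z=\varphi(w)+|u|^2$. If $\fa_1\ni Z$ is an abelian ideal of $\fg_1$, then some transitive algebra on $M$ has an abelian ideal of dimension $\dim\fa_1+\frac12\dim U$.

{\rm(iii)} If $\fb=\fn$ and $\fg/\fn$ is $\R^2$ or $\Su(2)$, then $P$ is $\fg_1$-invariant.
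\end{proposition}

\begin{proof}
(i) Here $P$ is Lagrangian in $U^\C$, and $\fq$ is orthogonal to $P$. So the $U^\C$-component of any element of $\fq$ lies in $P$.

(ii) The algebra $\fg_1$ acts on $U$ by complex-linear conformal maps, whose factor is its weight on $Z$. Add these linear fields in $u$ to the fields of $\fg_1$, and adjoin the Heisenberg translations. This realizes $(\fg,\fq)$ on the stated hypersurface. Unitary maps of $u$ are symmetries, so we may replace each linear field by its real scalar part. In the resulting transitive algebra, $\fa_1$ and any Lagrangian subspace of $U$ span an abelian ideal.

(iii) The image of $\fq$ in $(\fg/\fn)^\C$ preserves $P$. Suppose that this image is proper. By \eqref{id}, it is a non-real line or a Borel subalgebra. The orbit of $P$ under the complex group is then a holomorphic image of $\C$ or $\PP^1$, on which the real group is transitive. So it lies in the bounded domain of definite Lagrangian subspaces, and is a point.
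\end{proof}

We need one computation in $\C^3$. Let $\aff(\R)=\la I,Z\ra$, with $[I,Z]=2Z$.

\begin{proposition}\label{five}
Let $\fs\oplus\aff(\R)$, where $\fs$ is simple of dimension $3$, act simply transitively on a strictly pseudoconvex $M_1\subset\C^3$. Suppose that $L$ is not a sum of two lines coming from the two summands. Then $\fq$ is the graph of an isomorphism from a Borel subalgebra of $\fs^\C$ onto $\aff(\C)$. Moreover, $\fs=\Sl(2,\R)$ and $M_1$ is
\begin{equation}\label{M1}
\im z=(|\zeta|^2+a\re\zeta^2)/\im\tau,\qquad 0<a<1,\quad Z=\partial_z .
\end{equation}
\end{proposition}

\begin{proof}
The Lagrangian $L$ meets neither summand, so both projections of $\fq$ are injective. This gives the first claim. All such graphs are conjugate. So $M_1$ is an orbit in $SL(2,\C)$, where $\fs$ acts on the left and the upper triangular subalgebra of $\Sl(2,\R)$ acts on the right. Denote the matrix entries by $g_{jk}$.

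Let $\fs=\Su(2)$, and conjugate $\Sl(2,\R)$ to $\Su(1,1)$. Then $M_1$ is open in a level set of $|g_{11}|^2+|g_{21}|^2-|g_{12}|^2-|g_{22}|^2$. Every point can be moved to a diagonal matrix, where the Levi form is $|dg_{21}|^2-|dg_{12}|^2$. This is indefinite.

So $\fs=\Sl(2,\R)$, and $\re(g_{11}\bar g_{22}-g_{12}\bar g_{21})=c$ on $M_1$. Substitute
\[
(g_{11},g_{12},g_{21},g_{22})=(1,\,z,\,\tau,\,\zeta^2+\tau z)/\zeta .
\]
The equation becomes $2\im z\,\im\tau=\re\zeta^2-c|\zeta|^2$. Solve it for $\im z$. The complex Hessian of the right-hand side has determinant equal to a positive multiple of $c^2-1$. Thus $|c|>1$, and rescaling the coordinates gives \eqref{M1}.
\end{proof}

\section{Proof of Theorem 1}

The main step is the following.

\begin{proposition}\label{main}
If $M$ is not locally equivalent to any of {\rm 1)--10)}, then it is an affine tube.
\end{proposition}

Suppose that $M$ is neither on the list nor an affine tube. Consider all pairs $(\fg,\fa)$, where $\fg\subset\hol(M,p)$ is transitive and $\fa$ is an abelian ideal of $\fg$, possibly zero. Let $m$ be the largest value of $\dim\fa$, so that $m\le3$. Call a pair \emph{maximal} if $\dim\fa=m$. In Cases 1--3 we show that the algebra of a maximal pair has no semisimple ideal. In particular, $m\ge1$. In Cases 4--6 we exclude $m=3,2,1$.

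Let $\fg=\fs\oplus\fg'$, where $\fs\neq0$ is a semisimple ideal. Let $\theta^\sharp\in\fs$ be the Killing dual of $\theta|_\fs$. Its nilpotent part lies in $\fg_\theta\cap\ker\theta=\fk$, so it is zero. Also $\theta^\sharp\notin\fk$, since otherwise its Killing square $\theta(\theta^\sharp)$ would vanish. So we may take $T\in\R\theta^\sharp$. Then $V=V_\fs\oplus V'$, and $\ad T$ is invertible on $V_\fs$ and zero on $V'$. We say that $L$ \emph{splits} if $L=(L\cap V_\fs)\oplus(L\cap V')$.

\case{Case 1: $\fg$ has a semisimple ideal and $M$ is Sasakian.}
Take $\fs$ simple. As $L$ is $T$-invariant, it splits. So $N=N_1\times N'$ as a K\"ahler manifold, with $N_1$ homogeneous under $\fs$ and $N'$ homogeneous under $\fg'$.

By Borel's theorem \cite{Bo}, a homogeneous K\"ahler manifold of a simple group is a flag manifold if the group is compact. Otherwise it fibres holomorphically over the Hermitian symmetric space of the group, with flag manifolds as fibres. In dimension at most $3$, the compact possibilities are $\PP^1$, $\PP^2$, $\PP^3$, the quadric $Q^3$, and the manifold of flags in $\PP^2$. They give 6), 7), the sphere, 8) and 9). The only non-compact, non-symmetric possibility is the space of flags in $\PP^2$ whose point lies in the ball. It gives 10).

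So $N_1$ is symmetric of non-compact type. Replace $\fs$ by its solvable Iwasawa subalgebra $\fr$, and adjoin the Reeb field. The new algebra is transitive. In it, $\fa\subset\fg'$ and the centre of the nilradical of $\fr$ span a larger abelian ideal. So the pair was not maximal.

\case{Case 2: $\fg$ is semisimple and $M$ is not Sasakian.}
Now $\fg_\theta^\C$ is a Levi subalgebra of codimension $6$, and by \eqref{id} it contains no simple ideal of $\fg^\C$. The irreducible $\fg_\theta^\C$-summands of $V$ remain irreducible under $\fk$. Two of them must be isomorphic under $\fk$, since otherwise $L$ would be a sum of some of them.

This excludes $\Sl_4$ and $\Sl_3\oplus\Sl_2$. It also excludes $\Sl_2\oplus\Sl_2\oplus\Sl_2$, because $\theta$ is non-zero on each factor. There remain $\Sp_4=\So_5$, with two Levi subalgebras, and $\Sl_3$.

\case{Subcase $\fg^\C=\Sp_4$, $\fk^\C=\Sp_2$.}
Here $T$ lies in the centralizer $\Sp_2'$ of $\fk$, and $V=(\C^2\otimes\C^2)\oplus\Sp_2'/\C T$. So $L\supset\C^2\otimes v$ for some vector $v\ne0$. Taking brackets, we see that $\fq$ contains the nilpotent element $v^2\in\Sp_2'$. As $\theta(v^2)=0$, the vector $v$ is an eigenvector of $T$. Then $L$ is $T$-invariant, a contradiction.

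\case{Subcase $\fg^\C=\So_5$, $\fk^\C=\So_3$.}
Write $\C^5=\C^3\oplus\C^2$. Then $V=\C^3\otimes\C^2$ and $L=\C^3\otimes v$, where $v$ is not isotropic since $L$ is not $T$-invariant. So $\fq$ is the stabilizer of a unit vector $z=x+iy\in\C^2$. Hence $M$ is open in a level set $(z,\bar z)=a$ on the quadric $(z,z)=1$.

The real form $(\cdot,\cdot)$ is definite on $\R^3$, because $\fk$ is compact. Changing its sign and multiplying $z$ by $i$ if necessary, we make it positive there. The vectors $x,y$ are an orthogonal basis of $\R^2$, with squares $(a+1)/2$ and $(a-1)/2$. The Levi form is the restriction of $(z,\bar z)$ to $\C^3$. We obtain 1) or, for $a=0$, the sphere.

\case{Subcase $\fg^\C=\Sl_3$.}
Two roots agree on $\fk$, and $T$ is regular. So $T$ is proportional to a coroot. Write $\C^3=\C^2\oplus\C e$, with $T\in\Sl(\C^2)$ and $\fk^\C=\C\operatorname{diag}(1,1,-2)$. The eigenspaces of $\fk$ in $V$ are $\Hom(\C e,\C^2)$, $\Hom(\C^2,\C e)$ and $\Sl(\C^2)/\C T$. The last one meets $L$ in a line, spanned by some $X\in\fq\cap\Sl(\C^2)$. There are two possibilities.

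First, $L$ may contain one of the first two eigenspaces. Up to duality, it contains $\Hom(\C e,\C^2)$. A nilpotent $X$ orthogonal to $T$ would be a root vector, and $L$ would be $T$-invariant. So $X$ is semisimple, and $\fq$ is the stabilizer of two points of $\PP(\C^2)\subset\PP^2$.

Second, $L$ may be spanned by $X$, a vector $v\in\C^2$ and a covector $\phi\in(\C^2)^*$. Then $X$ is the traceless part of $v\otimes\phi$, so $\phi(Tv)=0$. We have $\phi(v)\ne0$, since otherwise $v$ and $\phi$ are eigenvectors of $T$. So $\fq$ is the stabilizer of the point $\ker\phi$ and of the line through $v$ and $e$.

The spectrum of $\fk$ on $\C^3$ excludes $\fg=\Sl(3,\R)$. So $\fg$ preserves a Hermitian form $\la\cdot,\cdot\ra$ with $e\perp\C^2$, and we normalize $\la e,e\ra=1$. In the second situation we replace the line by its pole. Then $M$ is the orbit of a pair $([z],[w])$, with $z,w\in\C^2$, in $\PP^2\times\PP^2$ or $\PP^2\times\overline{\PP^2}$ respectively. The vectors $z,w$ are not null, as otherwise $M$ contains complex curves. They are not proportional or orthogonal, as $\dim M=7$. So $M$ is open in a level set of
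\[
\ln|\la z,w\ra|^2-\ln|\la z,z\ra|-\ln|\la w,w\ra| .
\]
Under $\fk$, the Levi form splits into a form in the directions $(z+se,w+te)$ and a one-dimensional part tangent to $\PP(\C^2)\times\PP(\C^2)$.

In $\PP^2\times\overline{\PP^2}$ the first logarithm is pluriharmonic. The first part is $-|s|^2/\la z,z\ra-|t|^2/\la w,w\ra$. The second part is negative if $\C^2$ is definite, and positive if it is indefinite. So the Levi form is definite exactly when $\C^3$ is positive, or $\C^2$ is indefinite and $z,w$ are both negative. These are 2) and 3).

In $\PP^2\times\PP^2$ the first part has the extra term $2\re(s\bar t/\la z,w\ra)$. It is definite exactly when $0<\la z,z\ra\la w,w\ra<|\la z,w\ra|^2$. Then $\C^2$ is indefinite, and we can move $[z],[w]$ to points $x,-x$ of the unit disc. There the complex Hessian along $\PP(\C^2)\times\PP(\C^2)$ has diagonal entries $(1-x^2)^{-2}$ and off-diagonal entries $-(1+x^2)^{-2}$. So the second part is positive. Thus the Levi form is definite exactly when $z,w$ are negative. This is 4).

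\case{Case 3: $\fg$ has a semisimple ideal and $M$ is not Sasakian.}
Let $\fs$ be the largest semisimple ideal. If $V'=0$, then $\fs$ is transitive and Case 2 applies. So let $V'\neq0$.

\emph{The space $L$ does not split.} Suppose it does. Then $\fq\cap(\C T+\fg'^\C)$ and its conjugate span $\ker\theta\cap(\C T+\fg'^\C)$. Since $\theta|_{\fg'}\ne0$, there is an element $T+X'\in\fq$ with $X'\in\fg'^\C$. It normalizes $\fq\cap\fs^\C$, so $\ad T$ preserves $L\cap V_\fs$. Then $\ad T$ preserves $L$, a contradiction.

If $\dim V_\fs=4$, then $\fs^\C$ is $\Sl_3$ or $\Sl_2\oplus\Sl_2$. In both cases $\fk\cap\fs$ has no fixed vector in $V_\fs$ and acts trivially on $V'$, so $L$ splits. Hence $\dim V_\fs=2$ and $\dim\fs=3$. As $L$ does not split, $L\cap V_\fs=0$, the projection $L\to V_\fs$ is onto, and $L\cap V'$ is a line. The algebra $\fk$ acts faithfully on $L$, and it acts on $V_\fs$ through $\R T$. So $\dim\fk\le2$, and $\dim\fk\cap\fg'\le1$.

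Since $\fq\cap\fs^\C=0$, the projection to $\fg'^\C$ maps $\fq$ isomorphically onto a subalgebra $\fh$ of codimension one. Put $\fq'=\fq\cap\fg'^\C$. The projection $\fq/\fq'$ of $\fq$ to $\fs^\C$ is either $\fs^\C$ or a Borel subalgebra not containing $T$.

Suppose $\fq/\fq'=\fs^\C$. Then $\fh=\Delta\ltimes\fq'$, with $\Delta\cong\Sl_2$ and $\dim\fq'=\dim\fk$. If $\Delta$ acted non-trivially on $\fq'$, then $\fq'=[\Delta,\fq']$ would be $2$-dimensional and would consist of $\ad$-nilpotent elements. But it would contain $\fk\cap\fg'\ne0$. So $\fh=\Delta\oplus\fq'$. By Lie's theorem, a finite-dimensional transitive algebra of holomorphic fields in one variable embeds in $\Sl(2,\C)$, with solvable stabilizer. So $\Delta$ lies in the largest ideal of $\fg'^\C$ contained in $\fh$. It is the last term of the derived series of that ideal, and hence is an ideal of $\fg'^\C$. This contradicts the choice of $\fs$.

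So $\fq/\fq'\cong\aff(\C)$ and $\fk\subset\fg'$. It follows that $\fg'\cap\fg_\theta=\fk$ and $\dim\fg'=4+\dim\fk\le5$. If $\fg'$ were not solvable, it would be $\Sl(2,\R)\ltimes\R^2$ with $\fk=\So(2)$. Every $\fk$-invariant form on this algebra vanishing on $\fk$ is zero, contrary to \eqref{id}. So $\fg'$ is solvable, and by passing to an ideal we may assume $\fk=0$.

Now $\fq'=\C\zeta$ is an ideal of $\fh$ with non-abelian quotient, and $\theta([\zeta,\bar\zeta])\ne0$. The form $\theta([\cdot,\cdot])$ is non-degenerate on $\fg'$. So $\fg'$ has no centre, and its abelian ideals have dimension at most $2$. Its nilradical $\fn'$ is therefore $\R^2$ or $\heis_3$.

\case{Subcase $\fn'=\R^2$.}
Here $\fg'^\C=\aff(\C)\oplus\aff(\C)$, and $\zeta\notin\fn'^\C$. If $\fh\supset\fn'^\C$, then $\fh/\C\zeta$ is abelian. Otherwise $\fh$ is the sum of one summand $\aff(\C)$ and a line in the other summand, and this line must be $\C\zeta$. Conjugation either interchanges the summands or preserves them. Accordingly, $\zeta$ and $\bar\zeta$ either commute or span a subalgebra contained in $\ker\theta$. Both contradict $\theta([\zeta,\bar\zeta])\ne0$.

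\case{Subcase $\fn'=\heis_3$.}
As $\fh$ is not nilpotent, it meets $\fn'^\C$ in a $2$-dimensional subalgebra, which is abelian. So $\zeta\in\fn'^\C$, since $\fh/\C\zeta$ is not abelian. Apply Proposition \ref{heis} to $\fb=\fn'$. We have $P=\C\zeta$ and $\fg_1=\fs\oplus\aff(\R)$. The line $P$ is $\fg_1$-invariant, because $\fh$ preserves it and $\fh+\fn'^\C=\fg'^\C$. Propositions \ref{heis}(ii) and \ref{five} now give 5).

\medskip
\emph{From now on $(\fg,\fa)$ is a maximal pair, so $\fg$ has no semisimple ideal.} We note a consequence. Suppose $\fc\cap\fn=\fa$. Then the radical of $\fc$ is a nilpotent ideal, so it equals $\fa$. The Levi factor $[\fc,\fc]$ is then an ideal of $\fg$, so $\fc=\fa$. Therefore, if $\fc\neq\fa$, there is a minimal ideal
\begin{equation}\label{b}
\fb/\fa\subset(\fc\cap\fn)/\fa\quad\text{of }\fg/\fa,\qquad 0\ne[\fb,\fb]\subset\fa .
\end{equation}
Here $[\fb,\fb]\ne0$ by maximality, so $\dim\fb/\fa\ge2$. Also $\dim(\fc\cap\fn)/\fa\le2(4-m)$, by Proposition \ref{supp}(ii).

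\case{Case 4: $m=3$.}
Take for $\fg$ the normalizer of $\fa$ in $\hol(M,p)$. By \eqref{b} and Proposition \ref{flat}, $\fc=\fa$. Proposition \ref{supp}(iii) then gives:
\begin{equation}\label{no}
\text{no non-zero field on $W$ preserves both $S$ and $K$.}
\end{equation}
We have $\fg/\fa=\rho(\fg)\subset\Gl(3,\R)$, and $\fk$ embeds in $\So(2)$. The image $\hat\fg$ of $\fg$ on the disc $W$ lies in $\Sl(2,\C)$, by Lie's theorem.

Suppose first that $\fg$ has a solvable transitive subalgebra containing $\fa$. Replace $\fg$ by such a subalgebra of dimension $7$; statement \eqref{no} remains true. Now $\dim\rho(\fg)=4$, and $\fl$ is simply transitive on rays. In a suitable coordinate, $\hat\fg$ is one of the following:
\begin{itemize}
\item the translations of $\C$;
\item $\aff(\R)$ acting on the upper half-plane;
\item a subalgebra of $\aff(\C)$ properly containing the translations.
\end{itemize}

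\case{Subcase $\dim\hat\fg=2$.}
Here $\fl$ is the ideal acting trivially on $W$. So $K=\kappa(w)K_0(\xi)$, where $K_0$ is the $\fl$-invariant function of degree $1$ with $K_0(\xi_0)=1$. For the dual action we have $\fa^*=\R\xi_0\oplus\fl\xi_0$. Define a symmetric form $\beta$, a product $\circ$ and positive forms $\sigma_w$ on $\fl$ by
\[
YY'\xi_0=\beta(Y,Y')\xi_0+(Y\circ Y')\xi_0,\qquad \sigma_w(Y,Y')=S_{(\xi_0,w)}(Y\xi_0,Y'\xi_0).
\]
Differentiating $K_0(e^{tY}\xi_0)=1$ twice gives $\Hess K_0(Y\xi_0,Y\xi_0)=-\beta(Y,Y)$. Hence
\begin{equation}\label{lap}
\partial_w\partial_{\bar w}\sigma=\kappa\beta .
\end{equation}

Let $\fp\cong\hat\fg$ be the stabilizer of $\R\xi_0$ in $\rho(\fg)$. For $X\in\fp$ put $X\xi_0=\nu(X)\xi_0$ and $\delta(X)=\ad X|_\fl$. The map $(\nu,\delta)$ is injective. Each $\delta(X)$ is skew for $\beta$ and is a derivation of $\circ$. For $g=\exp X$, the invariance of $S$ and $K$ reads
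\begin{equation}\label{eqv}
\sigma_{gw}=e^{-\nu(X)}\sigma_w(e^{-\delta(X)}\cdot,e^{-\delta(X)}\cdot),\qquad
\kappa(gw)|g'(w)|^2=e^{-\nu(X)}\kappa(w).
\end{equation}
These formulas extend $\sigma>0$ and $\kappa>0$ analytically to the whole plane or half-plane, and \eqref{lap} persists.

\emph{Let $\fp$ be abelian.} A positive superharmonic function on $\C$ is constant. So $\beta\ge0$, and $\sigma_w(Y,Y)$ is constant whenever $\beta(Y,Y)=0$.

If $\beta=0$, then $S$ does not depend on $w$. A translation in $\ker\nu$ contradicts \eqref{no}.

If $\ker\beta=\R Y_1$, then $\delta(X)$ maps $\fl$ into $\R Y_1$, and $\delta(X)Y_1=-\frac12\nu(X)Y_1$ by \eqref{eqv}. So $\delta$ is an isomorphism of $\fp$ onto the non-abelian algebra $\Hom(\fl,\R Y_1)$, which is absurd.

If $\beta>0$, then $\delta(\ker\nu)$ generates the rotations of $\fl$. So $-1$ preserves $\circ$. Thus $\circ=0$ and $\fl$ is abelian. But then $YY'Y''\xi_0=\beta(Y',Y'')Y\xi_0$ is symmetric in $Y,Y'$, which forces $\beta=0$.

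\emph{Let $\fp=\la H,E\ra$ with $[H,E]=E$.} Then $\nu(E)=0$, and $\delta(E)\neq0$ is nilpotent. Choose eigenvectors $Y_2$ and $Y_1=\delta(E)Y_2$ of $\delta(H)$, with eigenvalues $\lambda$ and $\lambda+1$. Skewness of $\delta(E)$ gives $\beta(Y_1,\cdot)=0$. For $w=x+iy$, formula \eqref{eqv} gives
\[
\sigma(Y_1,Y_1)=c_1y^r,\qquad \sigma(Y_2,Y_2)=c_1x^2y^r-2c_2xy^{r+1}+c_3y^{r+2},
\]
with $c_1,c_3>0$. By \eqref{lap} the first function is harmonic, so $r\in\{0,1\}$. The second then has positive Laplacian at $x=0$. So $\beta(Y_2,Y_2)>0$, and hence $\lambda=0$. As $\delta(H)$ and $\delta(E)$ are derivations,
\[
Y_1\circ Y_1=0,\quad Y_1\circ Y_2=aY_1,\quad Y_2\circ Y_1=bY_1,\quad Y_2\circ Y_2=(a+b)Y_2 .
\]
Applying $[Y_2,Y_1]=(b-a)Y_1$ to $Y_2\xi_0$, we find $\beta(Y_2,Y_2)=-ab$. On the other hand, the $\fl$-invariance of $S$ gives
\[
d^3_\xi h(Y\xi_0,Y'\xi_0,Y''\xi_0)=-\sigma(Y\circ Y',Y'')-\sigma(Y',Y\circ Y'').
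\]
Comparing the triples $(Y_1,Y_2,Y_1)$ and $(Y_2,Y_1,Y_1)$, we get $a=2b$. So $\beta(Y_2,Y_2)\le0$, a contradiction.

\case{Subcase $\hat\fg$ solvable, $\dim\hat\fg\ge3$.}
The algebra $\fl$ acts on $T_{w_0}W=\C$ by a character $\mu\ne0$. Its kernel $\fl_0$ is an ideal of $\rho(\fg)$ of dimension at most $1$. The nilpotent matrices in $\rho(\fg)$ form an ideal $\fu$, which maps onto the translations of $W$.

If $\fl_0=0$, then $\fl\cong\C$ acts irreducibly on $\fu\cong\C$. So $\fa=\fa'\oplus\R e$ as an $\fl$-module, with $\fa'$ irreducible. By Engel's theorem, $\fu$ is $\Hom(\fa',\R e)$ or $\Hom(\R e,\fa')$.

If $\fl_0=\R Y$, then $Y$ commutes with $\fu$. Suppose $\dim\fu=2$. Then $\fu\cap\fl=0$, and the centralizer of $\fu$ in $\Gl(3,\R)$ is $\R\cdot1+\fu$. Write $Y=c+A$ with $A\in\fu$, and take $D\in\fl$ with $\mu(D)\ne0$. Then $[D,A]\in\fu\cap\fl_0=0$. So $A=0$ and $Y$ is a scalar, which is impossible. Hence $\fu$ consists of all strictly upper triangular matrices in some basis $e_1,e_2,e_3$, and $Y=E_{13}$. We may assume that $\fl$ contains $D=\operatorname{diag}(\lambda+2,\lambda+1,\lambda)$, with $\mu(D)=1$.

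In both situations, choose $A_1,A_2\in\fu$ which induce the unit real and imaginary translations and span an $\fl$-invariant plane. This plane is $\fu$ or $\la E_{12},E_{23}\ra$. Then $A_1^2+A_2^2\in\fl_0$. Apply \eqref{tan} twice for each $A_j$, and once for $A_1^2+A_2^2$. We find that at $w_0$ the function
\[
4K+Q,\qquad\text{where }\ Q(\xi)=\textstyle\sum_jS(A_j^T\xi,A_j^T\xi)\geq0,
\]
is linear in $\xi$. Both $K$ and $Q$ are relative invariants of $\fl$ of degree $1$, with the same character. So they are proportional. Consequently $K=\la\xi,v\ra$, where $v$ is an eigenvector of $\fl$ of weight $2\re\mu$.

In the triangular situation, $Yv=0$ and $Dv=2v$. So $\lambda=0$ or $1$. But $\partial_Yh=\xi_1h_{\xi_3}$ is linear by \eqref{tan}. Therefore $h_{\xi_3\xi_3}=c/\xi_1$, with $c\ne0$ by convexity. The $D$-invariance of $S$ now gives $\lambda+2=2\lambda$, a contradiction.

In the situation $\fl_0=0$, the vector $v$ is proportional to $e$. So $\fl$ is spanned by the rotation of $\fa'$ and a dilation $D$. The weights of $D$ on $(\fa',e)$ are $(1,2)$ if $\fu=\Hom(\fa',\R e)$, and $(3,2)$ otherwise. Translate $z$ so that the fixed point of $D$ is the origin. Then $h(\cdot,w_0)$ is $\fl$-invariant. Writing $\xi=(\xi',t)$, we get $h=c|\xi'|^2/t$ or $h=ct^3/|\xi'|^2$ respectively. The second function is not convex in $\xi'$. For the first, both $S$ and $K$ are $\fu$-invariant, hence independent of $w$. This contradicts \eqref{no}.

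\case{Subcase with no solvable transitive subalgebra containing $\fa$.}
As $\dim\rho(\fg)=4+\dim\fk\le5$, a Levi factor $\fs$ of $\rho(\fg)$ has dimension $3$. An irreducible $\fs$ lies in no $5$-dimensional subalgebra of $\Gl(3,\R)$.

Suppose $\fs\subset\fl$. Then $\fl=\fs$ and $\dim\fk=1$, so $\fs$ is reducible. The $\fk$-fixed vector $\xi_0$ is then $\fs$-fixed, contrary to Proposition \ref{supp}(ii).

So $\hat\fg\cong\fs$, and the radical $\fl_0\neq0$ of $\rho(\fg)$ lies in $\fl$. Since $\fl_0$ contains no scalars, $\fs$ is reducible. Thus $\fs=\Sl(2,\R)$, $\fa=\R^2\oplus\R e$, and $W$ is a piece of the hyperbolic disc. If $\dim\fl_0=2$, then $\fl_0$ is a non-trivial $\fs$-module. It then consists of nilpotent matrices and is transitive on rays. Together with a Borel subalgebra of $\fs$, it gives a solvable transitive subalgebra, which we have excluded.

Hence $\fl=\la R,I'\ra$, where $R\in\fs$ is the rotation and $I'=\operatorname{diag}(a,a,b)$. Let $\pi=-R^2$ be the projection onto $\R^2$, and put $t=\la\xi,e\ra$. After a translation of $z$, the linear function $\partial_Rh(\cdot,w_0)$ is a multiple of $t$. Then $\partial_R^2h=0$, that is,
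\[
\partial_\pi h=Q',\qquad\text{where }\ Q'=S(R^T\xi,R^T\xi).
\]
Let $A_1,A_2\in\fs$ be the standard symmetric matrices with $A_j^2=\pi$. Their orbits through the centre $w_0=0$ are $\tanh s$ and $i\tanh s$. As before, \eqref{tan} shows that $4K+Q+2Q'$ is linear. It is positive and $\fl$-invariant, so it is a non-zero multiple of $t$, and $b=0$. Thus $\pi\in\fl$. So $Q'=\partial_\pi h$ is linear and $R$-invariant, hence a multiple of $t$. Therefore
\[
S(\pi^T\xi,\pi^T\xi)=\partial_\pi^2h-\partial_\pi h=-Q' .
\]
This is negative for generic $\xi$, a contradiction.

\case{Case 5: $m=2$.}
Since $\dim\fg/\fa\ge5>\dim\Gl(2,\R)$, we have $\fc\ne\fa$. Take $\fb$ as in \eqref{b}.

Suppose $\dim(\fc\cap\fn)/\fa=4$. By Proposition \ref{flat}, this nilpotent algebra is not abelian. So it has a characteristic ideal of dimension $1$, whose preimage is an abelian ideal larger than $\fa$. Hence $\dim(\fc\cap\fn)/\fa\le3$. If $\dim\fb/\fa=3$, then $\Lambda^2(\fb/\fa)$ is irreducible of dimension $3$, and has no non-zero equivariant map to $\fa$. So $\dim\fb/\fa=2$, and $[\fb,\fb]=\R Z$ is an ideal. In particular, $\rho(\fg)$ is triangular.

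\emph{The algebra $\fg$ is solvable.} A Levi factor $\fs\ne0$ lies in $\fc$. It acts non-trivially on $\fn$, since otherwise it would be an ideal. All composition factors of $\fn$ except $\fb/\fa$ are one-dimensional. So some $\Sl(2,\R)\subset\fs$ acts on $\fb/\fa$ in the standard way. Let $\fg'\subset\fg$ be the stabilizer of a line in $\fb/\fa$. Then $\fg=\fg'+\fc$. By \eqref{ell} and Proposition \ref{supp}(ii), the sum of $\fb$ and the Borel subalgebra $\fg'\cap\Sl(2,\R)$ is transitive on $W$. So $\fc\subset\fg'+\fk$, and $\fg'$ is transitive. But the chosen line gives a $3$-dimensional abelian ideal of $\fg'$.

So we may assume $\dim\fg=7$, choosing $\fb$ anew. The weights $\gamma,\bar\gamma$ of $\fb/\fa$ are the only non-real weights of $\fg$. Relative to a Cartan subalgebra $\ft$, write $\fg=\fg_r\oplus U'$, where $\fg_r$ corresponds to the real weights and $U'$ to $\gamma,\bar\gamma$. Then $\R Z\oplus U'$ is a Heisenberg ideal, and $U'$ commutes with $\fn\cap\fg_r$. The ideal $\fc\cap\fn\cap\fg_r$ contains $\fa$ as a central subalgebra of codimension at most $1$. So it is abelian and equals $\fa$. As $\dim\fn/(\fc\cap\fn)\le1$, either $\fn=\fb$ or $\fn\cong\heis_5$. The latter is excluded in Case 6.

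Let $\fn=\fb$. The weights $\gamma,\bar\gamma$ and the weight $\alpha$ of $\fa/\R Z$ form a basis of the dual of $(\fg/\fn)^\C$. So $\fg=\ft\ltimes\fn$ with $\ft=\la A_0,A_1,R\ra$ abelian, and $\fa=\la Z,Z'\ra$ with $Z'$ of weight $\alpha$. We choose the basis so that $\gamma$ takes the values $(1,0,i)$ and $\alpha$ the values $(0,1,0)$. The weight of $Z$ is $\gamma+\bar\gamma$.

By \eqref{levi}, $\dim\fq\cap\fn^\C\le1$. If this intersection is zero, then $\fq$ is conjugate to $\ft^\C$ and contains some $A_1+xZ'$. Here $x\notin\R$, because $\fk=0$. So $\theta$ vanishes on the ideal $\la A_1,Z'\ra$, contrary to \eqref{id}.

Thus $\fq\cap\fn^\C=\C\zeta$. The image $\ft_\fq\subset\ft^\C$ of $\fq$ is a hyperplane, and it is non-real by \eqref{id}. Modulo $Z$, the vector $\zeta$ is an eigenvector of $\ft_\fq$. The hyperplane $\gamma=\bar\gamma$ is real. So, after interchanging $\gamma$ and $\bar\gamma$ if necessary, $\zeta=\zeta_\gamma+cZ'+c'Z$, with $\zeta_\gamma\ne0$ of weight $\gamma$.

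If $c=0$, then Proposition \ref{heis}(ii), applied to $\R Z\oplus U'$ with $\fa_1=\fa$, gives $m\ge3$.

If $c\neq0$, then $\ft_\fq=\{\gamma=\alpha\}=\la A_0+iR,\,A_1-iR\ra$. Take $H\in\fq$ lying over $A_0+A_1$. By adding a multiple of $\zeta$, make its $U'^\C$-component real. Then remove this component by conjugating $\ft$ by an element of $\exp U'$. The centralizer of $H$ in $\fq$ maps onto $\ft_\fq$, and is conjugate to it under $\exp\fa^\C$. So $\fq$ contains
\[
H_0=A_0+iR+x_0Z,\qquad H_1=A_1-iR+x_1Z' .
\]
The imaginary parts of the equations $\theta(H_j)=0$ give
\[
i\theta([H_0,\bar H_0])=-4\theta(R),\qquad i\theta([H_1,\bar H_1])=2\theta(R).
\]
This contradicts \eqref{levi}.

\case{Case 6: $m=1$, or $m=2$ and $\fn\cong\heis_5$.}
For $m=1$, choose a maximal pair with $\dim\fg$ as small as possible. The centre of $\fn$ is a line $\R Z$. The intersection of $[\fn,\fn]$ with the second centre of $\fn$ is an abelian ideal, so $[\fn,\fn]\subset\R Z$. Also $\fn\ne\R Z$, since otherwise $\fg$ is solvable of dimension at most $2$. So $\fn$ is a Heisenberg algebra. We use the notation of Proposition \ref{heis} with $\fb=\fn$.

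\case{Subcase $\fg$ solvable.}
Here $\dim\fg=7$. If $\fn=\heis_3$, then $\dim\fg\le5$, and $\heis_7$ has a $4$-dimensional abelian ideal. So $\fn=\heis_5$ and $\ft=\fg/\fn\cong\R^2$. By \eqref{id}, $\dim P$ is $1$ or $2$. If it is $2$, then parts (iii) and (ii) of Proposition \ref{heis} give $m\ge3$.

So $\dim P=1$. Then $\fq$ maps onto $\ft^\C$, and $P$ is $\fg_1$-invariant. Put $U'=(P\oplus\bar P)\cap U$, and let $U''$ be its orthogonal complement in $U$. Apply Proposition \ref{heis}(ii) to $\R Z\oplus U'$. It shows that $M$ is $\im z=\varphi(w)+|u|^2$, where $M_2=\{\im z=\varphi\}$ is defined by $\fg_2=\fg_1\ltimes U''$ and $\fq_2=\fq\cap\fg_2^\C$. It also shows that $U''$ has no invariant line, as $m\le2$. Hence $\ft$ acts on $U''\cong\C$ by a non-real character $\gamma$.

The algebra $\fq_2\cong\ft^\C$ is abelian and contains an element acting invertibly on $U''^\C$. So it is conjugate under $\exp U''^\C$ to a subalgebra of $\fg_1^\C$. Suppose that $X\in\fg_1\setminus\R Z$ has $\gamma(X)=0$. Then $X$ commutes with $Z$ and $U''$. So $\fq_2$ contains some $X+cZ$, which commutes with its conjugate. This contradicts \eqref{levi}. Therefore $\gamma:\ft\to\C$ is bijective, and $\fq_2$ is a Cartan subalgebra of $\fg_2^\C$.

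Thus $M_2$ is an orbit in the complex Heisenberg group $\{(w,z)\}=\C^2\times\C$. The real Heisenberg group acts by $(w,z)\mapsto(w+a,\,z+c+\omega(a,w))$, where $\omega$ is the symplectic form, and $\ft$ acts by real conformal maps of $w$. The hypersurface orbits are $\im z=\omega(\re w,\im w)+c|\im w|^2$. So $\varphi$ is a real quadratic form, and $M$ is spherical, a contradiction.

\case{Subcase $\fg$ non-solvable.}
Here $m=1$. The algebra $\fg_1/\R Z\cong\fg/\fn$ is reductive. So $\fg_1=\fs\oplus\fr$, with $\fs$ semisimple and $\fr$ solvable. The algebra $\fs$ is faithful on $U$, since $\fg$ has no semisimple ideal. A simple factor of $\fs$ annihilated by $\theta$ would lie in $\fk$ and could be omitted, contrary to the minimality of $\fg$. The ranks of $\theta([\cdot,\cdot])$ on $U$, $\fs$ and $\fr$ add up to $6$. It follows that $\dim\fs=3$, and that $\dim U$ is $4$ or $2$.

Let $\dim U=4$. Then $\fr\subset\fg_\theta=\fk+\R Z$, so $\fg=\fs\ltimes\fn$ by minimality. If $\fs=\Sl(2,\R)$, then the sum of $\fn$ and a Borel subalgebra is transitive by \eqref{ell}, contrary to minimality. So $\fs=\Su(2)$ and $U^\C=\C^2\oplus\C^2$. If $\fq$ mapped onto $\fs^\C$, then $P$ would be an $\fs$-invariant line, which does not exist. So the image of $\fq$ is a Borel subalgebra, and $\dim P=2$. Proposition \ref{heis} gives $m\ge3$.

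Let $\dim U=2$. Then $\fs=\Sl(2,\R)$, and $\fr$ acts on $U$ by scalars. So $\fr=\la I,Z\ra$, where $I$ has weights $1$ on $U$ and $2$ on $Z$. Thus $\fg=\Gl(2,\R)\ltimes\heis_3$ and $\fk=0$.

\emph{Suppose $P\neq0$.} Then $\fq=\fq_1\oplus P$. If the Lagrangian of $\fq_1$ splits, then the argument at the start of Case 3 shows that $\ad T$ preserves $\fq_1$, and that $\fq_1$ contains some $T+X'$ with $X'\in\fr^\C$. This element preserves $P$, and hence so does $T$. So $M$ is Sasakian. The Reeb field and $Z$ then span a $2$-dimensional abelian ideal of a transitive algebra, contrary to $m=1$.

Hence $\fq_1$ is a graph as in Proposition \ref{five}, and $P$ is the line fixed by the corresponding Borel subalgebra. All such subalgebras $\fq$ are conjugate in $\fg^\C$. Now realize $\So(3,2)$ on $\operatorname{Mat}_2(\R)\oplus\R$, with the determinant as the quadratic form on the first summand. Then $\fg$ is the stabilizer of the null plane of matrices with zero first column. The stabilizer in $\fg^\C$ of the identity matrix is a subalgebra of the kind just described. So $M$ is an orbit of $\fg$ in the complex affine quadric. It is open in a level set of the invariant Hermitian form. Hence $\So(3,2)$ acts transitively on $M$, with a stabilizer $\So_4$ in the complexification. This stabilizer is its own normalizer, so $M$ is not Sasakian. By Case 2, $M$ is on the list.

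\emph{Suppose $P=0$.} By \eqref{id}, $\fq$ projects isomorphically onto $\la I,H,E\ra$, where $\la H,E\ra\subset\fs^\C$ is a non-real Borel subalgebra. The element lying over $I$ is central in $\fq$, so $\fq$ is conjugate to $\la I,H,E\ra$ under $\exp\fn^\C$. Conjugate the splitting $\Gl(2,\R)\ltimes(U\oplus\R Z)$ by an element of $\exp\fn$, no longer requiring $\theta|_U=0$. We may then assume that the conjugating element is $\exp i(u+cZ)$, with $u\in U$ and $c\in\R$.

Choose $H$ with $\bar H=-H$ and eigenvalues $\pm1$ on $U^\C$. Then $u\ne0$, since otherwise $iH\in\fk$. Write $u=u_++u_-$, with $Hu_\pm=\pm u_\pm$ and $u_-=\bar u_+$. Normalize so that $Eu_-=u_+$, $Eu_+=0$ and $\theta(Z)=1$, and put $[u_+,u_-]=i\epsilon Z$ with $\epsilon\in\R$. Then $[E,\bar E]=H$, and $\fq$ is spanned by
\[
I'=I-iu-2icZ,\quad H'=H-i(u_+-u_-)-i\epsilon Z,\quad E'=E-iu_+-\tfrac{i\epsilon}2Z .
\]
The imaginary parts of $\theta(I')=\theta(H')=0$ give $\theta(u)=-2c$ and $\theta(H)=i\epsilon$. For $F=\frac12(I'-H')$ we compute
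\[
[E',\bar E']=H+iu+i\epsilon Z,\qquad [F,\bar F]=2i(c-\epsilon)Z .
\]
So $\theta([E',\bar E'])=-\theta([F,\bar F])$, contrary to \eqref{levi}.

All cases are excluded, and Proposition \ref{main} is proved. \qed

\begin{proof}[Proof of Theorem \ref{T1}]
The sphere and the hypersurfaces 1)--10) have non-trivial isotropy. For 1)--4) this is the algebra $\fk$ of Case 2. For 5) it contains the rotation of $z_3$, for 6) and 7) the rotation of $z_1$, and for 8) the simultaneous rotation of $z_1,z_2,z_3$. For 9) and 10) it contains the simultaneous rotation of $z_1,z_2$. So a simply homogeneous $M$ is an affine tube, by Proposition \ref{main}.

Suppose that the $7$-dimensional algebra $\hol(M,p)$ has two different $4$-dimensional abelian ideals $\fa',\fa''$. Then $\fa=\fa'\cap\fa''\ne0$, and $\fb=\fa'+\fa''$ satisfies the hypotheses of Proposition \ref{flat}. This gives $\aut(M,p)\ne0$, a contradiction. So a biholomorphism between two tube realizations of $M$ preserves the algebra of real translations. Its Jacobian is therefore a constant real matrix, and it induces an affine equivalence of the bases.
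\end{proof}

\section{The classification}

It remains to separate 1)--5) from the tubes.

\begin{proposition}\label{nontube}
If $M$ is one of {\rm 1)--5)}, then $\hol(M,p)$ has no abelian subalgebra of dimension $4$.
\end{proposition}

\begin{proof}
Let $M$ be one of 1)--4), with the simple algebra $\fg$ of Case 2. If $M$ were spherical, then $\fg\subset\Su(4,1)$, and $\fg^\C$ would have an open orbit in $\PP^4$ with stabilizer $\fq$. The only representation on $\C^5$ with this property is the standard one of $\So_5$. It corresponds to the excluded value $a=0$. Next, $\fq$ is its own normalizer in $\fg^\C$, so $M$ is not Sasakian.

Suppose that $\hol(M,p)$ has an abelian ideal $\fa\ne0$. Then $\dim\fa\le4$. By Proposition \ref{supp}(ii), $\fg$ has an open orbit on the rays of $\fa^*$, through a $\fk$-fixed vector. The only non-trivial real module of dimension at most $4$ for our algebras is the standard module of $\Sp(4,\R)$, and there $\fk$ fixes no vector. So $\fa$ is a line commuting with $\fg$. It is then spanned by the Reeb field, a contradiction. Hence $\hol(M,p)$ is semisimple. By Case 2, its complexification is $\So_5$ or $\Sl_3$. Abelian subalgebras of these have dimension at most $3$.

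Let $M$ be 5). The algebra $\fg=\Sl(2,\R)\oplus(\la I,R\ra\ltimes\heis_3)$ acts on $M$, where $R$ rotates $z_3$. The fixed set of $R$ is the hypersurface $M_1$ given by \eqref{M1}. It admits $\Sl(2,\R)\oplus\Sl(2,\R)$, which has real rank $2$ and so does not embed in $\Su(3,1)$. So $M_1$ is not spherical. Neither is $M$, since the fixed set of a circle acting on the sphere is a sphere.

The form $\theta([[T,X],Y])$ on $L$ is the pseudohermitian torsion. It has rank $2$ for both $M$ and $M_1$. Hence $\hol(M_1)=\Sl(2,\R)\oplus\Sl(2,\R)$, and $\aut(M,p)\subset\So(2)\oplus\R R$. Suppose $\dim\aut(M,p)=2$. Then the centralizer of $R$ in $\hol(M,p)$ is an extension of $\hol(M_1)$ by $\R R$. All its elements therefore have trace zero on the image $U$ of $\ad R$. But $I$ has trace $2$ on $U$. So $\hol(M,p)=\fg$. The abelian subalgebras of the two summands of $\fg$ have dimensions at most $1$ and $2$.
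\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The list is complete by Proposition \ref{main}. The hypersurfaces 1)--4) are the orbits whose Levi forms were found to be definite in Case 2. For 5), homogeneity and strict pseudoconvexity follow from the constructions in Propositions \ref{heis} and \ref{five}. In 6)--10) the right-hand side is a potential of a locally homogeneous K\"ahler metric. Every holomorphic Killing field of that metric lifts to the hypersurface, and the lifts together with $\partial_{z_4}$ are transitive. The isotropy was exhibited in the proof of Theorem \ref{T1}. Finally, a tube admits the $4$-dimensional abelian algebra of real translations, so the last assertion follows from Proposition \ref{nontube}.
\end{proof}

\end{document}
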